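# Optimal nonparametric estimation of trawl processes: Jump matching and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The serial dependence of a trawl process is governed by its trawl function. Existing nonparametric estimators of this function use $n$ observations at spacing $\Delta_n$, need a diverging span $T=n\Delta_n$, and converge at the rate $\sqrt T$. We show that these restrictions are not intrinsic. The normalised trawl function can be estimated consistently on a fixed span if and only if the Lévy seed has infinite jump activity. For seeds with activity index $\alpha\in[0,2)$, we determine the minimax risk over Lipschitz trawl functions up to constants. For pure-jump seeds it is $\Delta_n+T^{-1/2}\Delta_n^{1/(2+2\alpha)}$, and a Gaussian component leads to a different exponent. In particular, Gamma trawl processes admit $\sqrt n$-consistent estimation on a fixed span. The optimal estimator pairs increments of similar size and opposite sign. It needs no moment or memory conditions and can be tuned from the data. A feasible central limit theorem holds at rates arbitrarily close to the optimal one.

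## 1 Introduction

### 1.1 Overview

This article determines how accurately the dependence structure of a trawl process can be recovered from discrete observations. A trawl process $X_t=L(A_t)$ arises when a set $A_t$ slides over a Lévy basis $L$. The basis sets the type of the marginal law. The trawl function $a$, whose graph bounds the set, controls the dependence.

Nonparametric inference on $a$ has so far relied on second moments, a growing time span $T$, and the rate $\sqrt T$. This leaves two basic questions. Is a long span necessary? Is $\sqrt T$ the best possible rate? We find that both answers are negative for the standard infinite-activity models, including those with Gamma, inverse Gaussian, normal inverse Gaussian and stable marginals.

The reason is that a jump which enters the trawl set later leaves it with the same size. Its size therefore serves as a label, and the time between entry and exit has survival function $a/a(0)$. The statistical problem is to find out how many labels survive discrete sampling.

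### 1.2 Related work

Trawl processes go back to Wolpert and Taqqu (2005) and Barndorff-Nielsen (2011). Parametric inference has been based on moments (Barndorff-Nielsen et al., 2014), composite likelihoods (Bennedsen et al., 2023) and simulation (Leonte et al., 2025). Shephard and Yang (2017) observed that the variogram reveals the trawl function.

The closest work is Sauri and Veraart (2022). They differentiate the sample autocovariance function and, assuming more than four moments and $T\to\infty$, prove central limit theorems at the rate $\sqrt T$ that do not depend on the memory of the process. Sauri (2025) obtains functional limit theorems for non-linear functionals of $a$ at the same rate. Neither article gives lower bounds.

A Poisson trawl process is the queue length of an M/G/$\infty$ system. In that setting, Brown (1970) and Blanghaps et al. (2013) pair departures with earlier arrivals by their timing, and Goldenshluger (2016, 2018) derives risk bounds. The arXiv version of Goldenshluger (2016) proves a lower bound for a Gaussian surrogate, because the likelihood of the queue is intractable. Pairing by noisy size is related to the broken sample problem of DeGroot et al. (1971); see also Jiao et al. (2025).

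We borrow three further devices: thresholding of increments (Aït-Sahalia and Jacod, 2009), the logarithm of the empirical characteristic function (Neumann and Reiß, 2009), and logarithmic averaging (Brosamler, 1988).

### 1.3 Main contributions of this article

First, we characterise consistency on a fixed span. A single estimator is consistent for every infinite-activity seed and every trawl function, whereas no consistent estimator exists under finite activity (Theorem 1).

Second, and this is the main result, we show that the minimax risk is of exact order $\Delta_n+(T\kappa_n)^{-1/2}$, where $\kappa_n$ is an explicit function of the spacing and the seed (Theorem 2). The result holds for bounded and for diverging spans. The lower bound is proved for the trawl process itself, by integration by parts, without computing a likelihood.

Third, we attain the optimal rate with data-driven tuning (Theorem 3) and construct asymptotic confidence intervals that remain valid on a fixed span (Theorem 4).

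### 1.4 Organisation of the article

Section 2 introduces the model and the estimators. Section 3 states the results, Section 4 gives applications, and Section 5 concludes. All proofs are in the Supplementary material.

## 2 Background and construction of the estimators

### 2.1 Lévy bases and infinite divisibility

A homogeneous Lévy basis $L$ on $\mathbb R^2$ is an independently scattered random measure with $\mathbb E e^{\mathrm izL(B)}=e^{\mathrm{Leb}(B)\psi(z)}$, where
$$\psi(z)=\mathrm i\gamma z-\tfrac12b^2z^2+\int\big(e^{\mathrm izx}-1-\mathrm izx\mathbf 1_{|x|\le1}\big)\nu(dx).$$
The law with triplet $(\gamma,b,\nu)$ is the Lévy seed. It has *infinite activity* if $\nu(\mathbb R)=\infty$. We write $\bar\nu(r)=\nu(|x|>r)$ and $\tilde\nu(B)=\nu(B)+\nu(-B)$.

### 2.2 Trawl processes and their increments

A trawl function is a continuous, non-increasing, integrable function $a:[0,\infty)\to[0,\infty)$. The associated trawl process is
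$$X_t=L(A_t),\qquad A_t=\{(r,y):r\le t,\ 0\le y\le a(t-r)\}.$$
The pairs $(a,\psi)$ and $(ca,\psi/c)$ give the same law, so we normalise $a(0)=1$. In the normalisation of Sauri and Veraart (2022), our target is $a(t)/a(0)$, which determines the autocorrelation function. We denote by $\mathcal A_H$ the set of normalised trawl functions with Lipschitz constant at most $H$.

We observe $X_0,X_\Delta,\dots,X_{n\Delta}$, where $\Delta=\Delta_n\to0$. Put
$$T=n\Delta,\qquad Y_k=X_{k\Delta}-X_{(k-1)\Delta},\qquad s_l=\int_{l\Delta}^{(l+1)\Delta}a,\qquad s=s_0,\qquad w_l=s_{l-1}-s_l .$$
For $a\in\mathcal A_H$ we have $0\le w_l\le H\Delta^2$.

We use the usual partition of the trawl sets into slices. For $0\le i<j\le n+1$, consider the points that lie in $A_{k\Delta}$, $0\le k\le n$, exactly when $i\le k<j$. Let $\xi_{ij}$ be the value of $L$ on this slice. The $\xi_{ij}$ are independent, and
$$Y_k=\sum_{j>k}\xi_{kj}-\sum_{i<k}\xi_{ik}.\tag{1}$$
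For $1\le i<j\le n$, the slice $(i,j)$ has area $w_{j-i}$. For $1\le k\le n$, the slices $(0,k)$ and $(k,n+1)$ have areas $s_{k-1}$ and $s_{n-k}$.

Each sum in (1) has total area $s$. Hence $Y_k$ is symmetric, with characteristic function $\varphi(z)=e^{2s\,\mathrm{Re}\,\psi(z)}$. Moreover,
$$\mathbb Ee^{\mathrm i\langle z,Y\rangle}=\prod_k\varphi(z_k)\,\exp\Big\{\sum_{1\le i<j\le n}w_{j-i}\Lambda(z_i,z_j)\Big\},\tag{2}$$
where $\Lambda(z,z')=\psi(z-z')-\psi(z)-\psi(-z')$.

### 2.3 Estimator construction

**The matching estimator.** Fix a smooth, even probability density $m$, supported in $[-1,1]$, such that $g(y)=\int\cos(zy)m(z)dz$ is non-negative. The self-convolution of an even bump function is an example. Fix also a smooth, even function $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$.

For a tolerance $h>0$ and a threshold $u>h$, put
$$g_h(y)=g(y/h),\qquad m_h(dz)=h\,m(hz)dz,\qquad W=1-\chi(\cdot/u)*\frac{g_h}{\int g_h}.$$
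The function $W$ is a smoothed indicator of $\{|y|>u\}$. With $\hat\chi(\zeta)=\int e^{\mathrm i\zeta y}\chi(y)dy$, it satisfies
$$W(y)=\int e^{\mathrm i\zeta y}\omega(d\zeta),\qquad \omega(d\zeta)=\delta_0(d\zeta)-\frac{u\hat\chi(u\zeta)m(h\zeta)}{2\pi m(0)}d\zeta .$$
The signed measure $\omega$ is symmetric and supported in $[-1/h,1/h]$. Its total variation is bounded uniformly in $h$ and $u$.

For $t>0$ and $l_n=\lfloor t/\Delta\rfloor$, define
$$K(y,y')=W(y)\{g_h(y+y')-g_h(y-y')\},\qquad U_n(t)=\sum_{l=1}^{l_n}\frac1{n-l}\sum_{k=1}^{n-l}K(Y_k,Y_{k+l}).$$
The first term of $K$ counts large increments that nearly cancel. The second term removes, on average, the pairs that do so by chance.

To normalise this count, set
$$\Theta(f)=\iint f(z+\zeta)f(z)\log\frac{f(\zeta)}{f(2z+\zeta)}\,\omega(d\zeta)\,m_h(dz),\qquad \hat\varphi(z)=\max\Big\{\frac1n,\frac1n\sum_{k=1}^n\cos(zY_k)\Big\},$$
and $\hat\Theta=\Theta(\hat\varphi)$. Our estimator is
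$$\hat a(t)=1-\frac{2U_n(t)}{\hat\Theta},\quad\text{truncated to }[0,1].\tag{3}$$
We set $\hat a(t)=1$ if $\hat\Theta\le0$. For a purely Gaussian seed there are no jumps to match, and we use (3) with $K(y,y')=-yy'$ and $\hat\Theta=n^{-1}\sum_kY_k^2$.

**An estimator for arbitrary seeds.** For $\varrho\in[1,2]$ and $0\le j\le J_n=\lfloor\log_2\log n\rfloor$, let $\tau_j=\varrho2^{-j}$ and
$$S_j(v)=\sum_{k\le v/\Delta}\mathrm{sign}(Y_k)\mathbf 1_{|Y_k|>\tau_j},\qquad Q_j=1+\#\{k:|Y_k|>\tau_j\}.$$
With $0/0=0$, define
$$\check I(v)=\int_1^2\min\bigg\{T,\ T\,\frac{\sum_{j<J_n}S_j(v)^2(1/Q_j-1/Q_{j+1})}{\sum_{j<J_n}(1-Q_j/Q_{j+1})}\bigg\}d\varrho .\tag{4}$$
Let $\check a$ be the right derivative of the $L^2(0,T)$-projection of $\check I$ onto the concave functions, truncated to $[0,1]$.

## 3 Asymptotic theory

### 3.1 Consistency on a fixed span

**Theorem 1.** *Let $T$ be fixed, $\Delta=T/n$ and $t\in(0,T)$.*

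1. *If $\nu(\mathbb R)=\infty$, then $\check a(t)\to a(t)$ in probability, for every trawl function $a$.*
2. *If $\nu(\mathbb R)<\infty$, then no estimator of $a(t)$ is consistent for all $a\in\mathcal A_H$ and $\gamma\in\mathbb R$, even if $b$ and $\nu$ are known.*

### 3.2 The minimax rate

Rates depend on the small jumps. We place no condition on the large ones.

**Assumption 1.** One of the following holds.

- **(F)** $\nu(\mathbb R)<\infty$ and the seed is not deterministic.
- **(I$_\alpha$)** For some $\alpha\in[0,2)$ and $x_0,c_1,c_2>0$, the measure $\tilde\nu$ has a density on $(0,x_0]$ lying between $c_1x^{-1-\alpha}$ and $c_2x^{-1-\alpha}$.

Table 1 defines $\kappa_n$ and the tuning parameters.

| Seed | $\kappa_n$ | $h$ | $u$ | Risk for fixed $T$ |
|---|---|---|---|---|
| (F) | $1$ | $\Delta^{1/2}$ | $h^{1/2}$ | $1$ |
| $b>0,\ \alpha=0$ | $\log(1/\Delta)$ | $\Delta^{1/2}$ | $h^{1/2}$ | $(\log n)^{-1/2}$ |
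| $b>0,\ \alpha>0$ | $\Delta^{-\alpha/(2+2\alpha)}$ | $\Delta^{1/2}$ | $h^{1/(1+\alpha)}$ | $n^{-\alpha/(4+4\alpha)}$ |
| $b=0,\ \alpha>0$ | $\Delta^{-1/(1+\alpha)}$ | $\Delta^{1/\alpha}$ | $h^{1/(1+\alpha)}$ | $n^{-1/(2+2\alpha)}$ |
| $b=0,\ \alpha=0$ | $\Delta^{-1}$ | $e^{-1/\Delta}$ | $h^{1/2}$ | $n^{-1/2}$ |

*Table 1. The effective number of jumps per unit time, the tuning parameters and the resulting minimax risk.*

**Theorem 2.** *Fix $t,H>0$ and $(b,\nu)$ satisfying Assumption 1, and put*
$$\mathfrak r_n=\Delta+(n\Delta\kappa_n)^{-1/2}.$$
*There are $c,C,\Delta_0>0$ such that, whenever $\Delta\le\Delta_0$ and $n\Delta\ge2t$,*
$$c\,\mathfrak r_n\le\inf_{\tilde a}\sup_{a\in\mathcal A_H,\,\gamma\in\mathbb R}\mathbb E|\tilde a-a(t)|\le\sup_{a\in\mathcal A_H,\,\gamma\in\mathbb R}\mathbb E|\hat a(t)-a(t)|\le C\,\mathfrak r_n .$$
*The infimum runs over all estimators, which may depend on $(b,\nu)$. With different $c$ and $\Delta_0$, the lower bound also holds when $a$ is restricted to any given uniform neighbourhood of any $a_0\in\mathcal A_H$.*

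Thus $\sqrt T$ is the optimal rate under finite activity, apart from the discretisation error. Under (I$_\alpha$), the stochastic error can be reduced by the diverging factor $\sqrt{\kappa_n}$, and by no more.

The upper bound follows from a more general statement.

**Assumption 2.** The quantities $h$, $u$ and $\kappa\ge1$ depend on $\Delta$ and satisfy, as $\Delta\to0$:

1. $\eta_1:=\Delta\{b^2/h^2+\int(1\wedge x^2/h^2)\nu(dx)\}=O(1)$;
2. for some $c>0$, both $h/u$ and $\Delta u^{-2}\{b^2+\int_{|x|\le u}x^2\nu(dx)\}$ are $O(\Delta^c)$;
3. $\int(1\wedge x^2/u^2)\nu(dx)=O(\kappa)$ and $\kappa=O(\bar\nu(4u))$;
4. for each $\epsilon>0$, $\eta_2(\epsilon):=\sup_v\nu(\{|x|>\epsilon u\}\cap[v,v+h])=O(1)$.

If $\nu\ne0$, direct integration shows that every row of Table 1 satisfies Assumption 2 with $\kappa=\kappa_n$. This remains true if $h$ and $u$ are multiplied by factors bounded away from $0$ and $\infty$.

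**Proposition 1.** *Under Assumption 2, for small $\Delta$ and $T\ge2t$,*
$$\sup_{a\in\mathcal A_H,\,\gamma\in\mathbb R}\mathbb E|\hat a(t)-a(t)|\le C\{\Delta+(T\kappa)^{-1/2}\}.$$

### 3.3 Intuition behind the main results

The following heuristic is not used in the proofs. By (1), a jump $x$ appears as $x$ in one increment and as $-x$ in a later one. Each copy is blurred by an error of the typical increment size $h$.

Suppose $\alpha>0$. A window of sizes of width $h$ near $x$ receives about $h|x|^{-1-\alpha}$ jumps per unit time. Above $u=h^{1/(1+\alpha)}$ the windows are sparsely occupied, so about $Tu^{-\alpha}$ jumps can be paired.

Below $u$ the windows are crowded, and each carries only a bounded amount of information per unit time. There are $u/h=u^{-\alpha}$ such windows. The two ranges therefore contribute equally, and $\kappa_n=u^{-\alpha}$. For a Gamma seed, the blur is exponentially small, and a positive fraction of all increments can be paired.

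### 3.4 Data-driven tuning

Let $\hat h$ be the largest integer power of $2$ not exceeding the median of $|Y_1|,\dots,|Y_n|$. Put $\ell=\log(1/\Delta)$.

- If $\hat h<e^{-1/\sqrt\Delta}$, take $h=e^{-1/\Delta}$ and $u=\sqrt h$.
- Otherwise take $h=\hat h$. Find the least integer $j\ge0$ such that $v=2^jh\ell^2$ satisfies $\#\{k:|Y_k|>v\}\le Tv/h$. Take $u=\sqrt h$ if $j=0$, and $u=v$ if $j>0$.

**Theorem 3.** *Assume (I$_\alpha$) and $T\ge2t$. With this tuning, $\hat a(t)-a(t)=O_{\mathbb P}(\mathfrak r_n)$, uniformly over $a\in\mathcal A_H$ and $\gamma\in\mathbb R$.*

The procedure uses neither $\alpha$ nor the knowledge of whether $b>0$.

### 3.5 Asymptotic Gaussianity – A feasible result

Write $G=1-a$ and
$$n_{\rm eff}=\frac{\{\sum_kW(Y_k)\}^2}{2\sum_kW(Y_k)^2}.$$

**Theorem 4.** *Fix $a\in\mathcal A_H$ with $0<a(t)<1$. Let Assumption 2 hold with $\eta_1\to0$, $\eta_2(\epsilon)\to0$ for each $\epsilon$, $\kappa\to\infty$ and $T\kappa\Delta^2\to0$. Suppose that $T\ge2t$ is fixed or that $T\to\infty$. Then $n_{\rm eff}$ is of exact order $T\kappa$ in probability, and*
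$$\sqrt{n_{\rm eff}}\,\{\hat a(t)-a(t)\}\overset d\to N(0,\Sigma).$$
*If $T\to\infty$, then $\Sigma=a(t)\{1-a(t)\}$. If $T$ is fixed, then*
$$\Sigma=\int_0^t\frac{T}{T-v}\,dG(v)-\frac32G(t)^2+\frac{G(t)^2}{2T}\int_0^TG(v)\,dv>0 .$$

The long-span variance is that of an empirical distribution function based on $n_{\rm eff}$ independent lifetimes. It is consistently estimated by substituting $\hat a(t)$. For fixed $T$, one integrates by parts in the first term and substitutes $\check a$. This is consistent by Theorem 1 and bounded convergence.

**Remark.** Suppose that (I$_\alpha$) holds and $\nu$ has no atoms, and let $\lambda_n\to\infty$ arbitrarily slowly. Replace $(h,u)$ by $(\lambda_nh,\lambda_n^2u)$ in rows 2–4 of Table 1. In row 5, take $h=e^{-1/(\lambda_n\Delta)}$ and $u=\sqrt h$. Then Assumption 2 holds, $\eta_1,\eta_2\to0$, and $\kappa\ge c\kappa_n/\lambda_n^4$. The limit theorem thus holds at rates arbitrarily close to $\sqrt{T\kappa_n}$.

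## 4 Applications

**Standard marginal laws.** On a fixed span, the minimax risk is of order $n^{-1/2}$ for Gamma and variance Gamma seeds. It is of order $n^{-1/3}$ for inverse Gaussian seeds and $n^{-1/4}$ for normal inverse Gaussian seeds. For Poisson, negative binomial and Gaussian seeds it does not tend to zero.

**Parametric models.** If $a(v)=e^{-\lambda v}$, then $-t^{-1}\log\hat a(t)$ estimates $\lambda$ with error $O_{\mathbb P}(\mathfrak r_n)$ under (I$_\alpha$). The memory parameter of such a Gamma trawl process is therefore $\sqrt n$-estimable on a fixed span.

**Specification testing.** Theorem 4 yields pointwise tests of a given trawl function without a long span or any moments. Under infinite activity, two normalised trawl functions that differ on $(0,T)$ induce mutually singular laws on $[0,T]$. This follows from Theorem 1 by passing to an almost surely convergent subsequence.

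## 5 Conclusion and discussion

The information about the trawl function is measured by $T\kappa_n$, the number of jumps that can be identified by their size. Under infinite activity, it grows with the sampling frequency even when the span does not.

The results have four limitations. The minimax risk is determined only up to constants. When $T\to\infty$, our least favourable trawl functions stay bounded away from zero on $[0,T]$, so we do not prove a long-span lower bound for classes with a uniform tail restriction. Observations are assumed exact, and the Gamma rate in particular exploits very small increments that rounding would destroy. Finally, we have not studied finite-sample performance.

## Supplementary material: Proofs of the main results

### A.1 Notation and tools

Constants $c,C>0$ may change from line to line. In the proofs of the risk bounds, they do not depend on $a\in\mathcal A_H$, $\gamma$ or $n$. Throughout, $\Delta$ is small.

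We call a slice $e=(i,j)$ an *edge* and denote its area by $w_e$. Its *endpoints* are those of $i,j$ that lie in $\{1,\dots,n\}$. Put $d_e=\mathbf e_i-\mathbf e_j\in\mathbb R^n$, where $\mathbf e_k$ are the unit vectors and $\mathbf e_0=\mathbf e_{n+1}=0$. Then $Y=\sum_e\xi_ed_e$.

The jumps on $e$ form a Poisson process with intensity $w_e\nu$. A jump $x$ on $(i,j)$ counts as $x$ at $i$ and as $-x$ at $j$. The edges at any vertex $k$ have total area $2s$.

We use four standard facts.

**(M) Mecke's formula.** For a Poisson process $M$ with intensity $\mu$,
$$\mathbb E\int F(x,M)M(dx)=\int\mathbb EF(x,M+\delta_x)\mu(dx).$$
See Last and Penrose (2017, Theorem 4.1).

**(P) Poincaré's inequality.** Let $D_{e,x}F$ be the change in a square-integrable $F$ when a jump $x$ is added to $e$. Let $\partial_eF$ be its derivative in the Gaussian part of $\xi_e$. Then
$$\mathrm{Var}\,F\le\sum_ew_e\Big\{b^2\,\mathbb E(\partial_eF)^2+\int\mathbb E(D_{e,x}F)^2\nu(dx)\Big\}.$$
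This is the tensorisation of the Gaussian inequality and Last and Penrose (2017, Theorem 18.7).

**(R) Sums over vertices.** If $F_k$ depends only on the edges at $k$, then $\mathrm{Var}\sum_kF_k\le2\sum_k\mathrm{Var}\,F_k$. Indeed, each non-empty set of edges occurs in the Hoeffding decomposition of at most two of the $F_k$.

For non-negative $F_k$, we also have $\mathbb E\prod_kF_k\le\prod_k\|F_k\|_2$ (Finner, 1992). Together with Hoeffding's lemma, this gives $\mathbb P(|\sum_k(F_k-\mathbb EF_k)|>nx)\le2e^{-nx^2/4}$ whenever $|F_k|\le1$.

**(B) Bennett's inequality.** If $Z$ is symmetric and infinitely divisible, with variance $V$ and jumps bounded by $\beta$, then $\mathbb P(|Z|>r)\le2\{eV/(r\beta)\}^{r/\beta}$.

Finally, define
$$\square_xF(y,y')=F(y+x,y'-x)-F(y+x,y')-F(y,y'-x)+F(y,y'),$$
$$\mathcal LF=-b^2\partial_1\partial_2F+\int\square_xF\,\nu(dx).$$
The operator $\mathcal L$ multiplies $e^{\mathrm i(zy+z'y')}$ by $\Lambda(z,z')$. Also, $|\square_xF|\le x^2\sup|\partial_1\partial_2F|$, with the supremum over the rectangle spanned by the four points.

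### A.2 Proof of Proposition 1 and of the upper bound in Theorem 2

Let Assumption 2 hold. Parts 1 and 3 imply
$$\Delta\kappa\le C\eta_1\le C,\qquad \varphi\ge c\ \text{ on }[-3/h,3/h].$$

Call a jump *large* if $|x|>\epsilon u$. Let $N_k$ be the number of large jumps at $k$, and let $Z_k$ be $Y_k$ minus their sum. By part 2 and (B), we can fix $\epsilon\le1/8$ such that
$$\mathbb P(|Z_k|>u/8)\le C\Delta^{10}.\tag{5}$$
The variable $N_k$ is Poisson with mean at most $C\Delta\kappa$. In particular, $\mathbb P(|Y_k|>u/4)\le C\Delta\kappa$. We write $\eta_2=\eta_2(\epsilon)$.

Let $\bar g(y)=(1+|y|/h)^{-2}$. Part 4 gives $\sup_v\int_{|x|>\epsilon u}\bar g(x-v)\tilde\nu(dx)\le C\eta_2$. Hence, by (M),
$$\sup_v\mathbb E\big[\mathbf 1_{N_k\ge1}\,\bar g(Y_k-v)\big]\le C\Delta\eta_2.\tag{6}$$

The function $g$ is a Schwartz function and $h/u\le C\Delta^c$. Therefore $W\le C\Delta^{10}$ on $\{|y|\le0.9u\}$, $1-W\le C\Delta^{10}$ on $\{|y|\ge3u\}$, and $g_h\le C\Delta^{10}$ on $\{|y|\ge0.1u\}$. The same bounds hold for derivatives scaled by powers of $h$. Put
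$$\bar K(y,y')=\mathbf 1_{|y|\wedge|y'|>u/2}\ \bar g(|y|-|y'|).$$
For $p+p'\le4$, it follows that
$$h^{p+p'}|\partial_1^p\partial_2^{p'}K|\le C\bar K(y,y')+C\Delta^{10}\quad\text{at all points within }2h\text{ of }(y,y').\tag{7}$$

In Lemmas 1 and 2, $Y$ and $Y'$ denote independent copies of $Y_1$, with $N$ and $N'$ large jumps. Set $\theta=\mathbb E\mathcal LK(Y,Y')$.

**Lemma 1.** *We have $2s\theta=\Theta(\varphi)$ and $\theta\ge c\kappa$. Moreover,*
$$\theta=\int_{|x|>u/4}\mathbb E\big[W(Y+x)g_h(Y+Y')\big]\nu(dx)+O(\Delta\kappa).\tag{8}$$

*Proof.* By the symmetry of $\omega$,
$$K(y,y')=\iint\big[\cos((z+\zeta)y+zy')-\cos((z+\zeta)y-zy')\big]\omega(d\zeta)m_h(dz).$$
The first claim follows from the identity
$$\mathrm{Re}\{\Lambda(z+\zeta,z)-\Lambda(z+\zeta,-z)\}=\mathrm{Re}\{\psi(\zeta)-\psi(2z+\zeta)\}=\frac1{2s}\log\frac{\varphi(\zeta)}{\varphi(2z+\zeta)}.$$

Let $|v|,|v'|\le u/4$. Outside an event of probability $C\Delta^{10}$, the inequality $\bar K(Y+v,Y'+v')>0$ forces $N,N'\ge1$. So (6) gives $\mathbb E\bar K(Y+v,Y'+v')\le C\Delta^2\kappa$. By (7), the Gaussian term and the jumps with $|x|\le u/4$ contribute at most $C(\eta_1/\Delta)\Delta^2\kappa$ to $\theta$.

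Now let $|x|>u/4$. The kernel $K$ is odd in each argument and $Y,Y'$ are symmetric. Thus
$$\mathbb E\square_xK(Y,Y')=\mathbb E\big[W(Y+x)\{g_h(Y+Y')-g_h(Y-Y'+2x)\}\big].$$
By (5) and (6), $\mathbb Eg_h(Y-Y'+2x)\le C\Delta$. Since $\bar\nu(u/4)\le C\kappa$, this proves (8).

The integrand in (8) is non-negative. If $|x|>4u$, then $1-W(Y+x)\le C\Delta^{10}$ unless $|Y|>u$. By (5) and (6), the integrand is then at least
$$\mathbb Eg_h(Y+Y')-C\Delta=\int\varphi^2dm_h-C\Delta\ge c.$$
Part 3 of Assumption 2 now gives $\theta\ge c\kappa$. ∎

**Lemma 2.** $|\mathbb EU_n(t)-\theta(s-s_{l_n})|\le C\Delta^2\kappa$.

*Proof.* For $0\le w\le s$, let $P_w$ be the law on $\mathbb R^2$ with characteristic function $\varphi(z)\varphi(z')e^{w\Lambda(z,z')}$. By (2), $(Y_k,Y_{k+l})$ has law $P_{w_l}$. Both marginals of $P_w$ equal the law of $Y$.

The kernel $K$ is the Fourier transform of a compactly supported finite measure. So $w\mapsto P_w(K)$ is smooth, vanishes at $0$, has derivative $\theta$ there, and has second derivative $P_w(\mathcal L^2K)$.

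Let $\varpi(dx)=(1\wedge x^2/h^2)\nu(dx)+b^2h^{-2}\delta_0(dx)$. Its total mass is at most $C/\Delta$, and $\varpi(|x|>u/8)\le C\kappa$. By (7),
$$|\mathcal L^2K(y,y')|\le C\iint\big(\mathbf 1_{|y|+|x|+|x'|>u/2}+\Delta^{10}\big)\varpi(dx)\varpi(dx')\le C\Delta^{-2}\big(\mathbf 1_{|y|>u/4}+\Delta\kappa\big).$$
Hence $|P_w(\mathcal L^2K)|\le C\kappa/\Delta$, and so $|P_{w_l}(K)-w_l\theta|\le C\Delta^3\kappa$. Summing over $l\le l_n$ finishes the proof. ∎

**Lemma 3.** $\mathrm{Var}\,U_n(t)\le C\Delta\kappa/n$.

*Proof.* Write $nU_n(t)=\sum_{e=(i,j)}c_eK(Y_i,Y_j)$. Here $c_e=n/(n-j+i)\le2$ if $1\le i<j\le n$ and $j-i\le l_n$, and $c_e=0$ otherwise.

Let $\mathcal V_i=\{1\le j\le n:0<|j-i|\le l_n\}$ and $R_i(y)=\sum_{j\in\mathcal V_i}\bar K(y_i,y_j)$. If $i$ is an endpoint of $e$, let $R_i^e$ be the same sum without the other endpoint of $e$. We claim that, for deterministic $v\in\mathbb R^n$ and $x\in\mathbb R$,
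$$\mathbb ER_i(Y+v)^2\le C\Delta\kappa\ \text{ if }\|v\|_\infty\le u/4,\qquad \mathbb ER^e_i(Y+xd_e)^2\le C(\Delta\kappa+\eta_2).\tag{9}$$

Let $\mathcal G_i$ be generated by all the $Z_k$ and by the large jumps on the edges at $i$. Then $Y_i$ and $N_i$ are $\mathcal G_i$-measurable. Let $E_j$ be the event that $j$ has a large jump on an edge not containing $i$. For any deterministic $v$, put
$$\beta_j=\mathbf 1_{E_j}\,\bar g(|Y_i+v_i|-|Y_j+v_j|),\qquad B_i=\sum_{j\in\mathcal V_i}\beta_j .$$
As in (6), $\mathbb E[\beta_j\mid\mathcal G_i]\le C\Delta\eta_2$.

Take $j\ne j'$. Given $\mathcal G_i$ and the event that the edge joining $j$ and $j'$ has no large jump, $\beta_j$ and $\beta_{j'}$ are independent and obey the same bound. On the complementary event, bound $\beta_{j'}$ by $1$ and apply (M) to that edge, whose area is at most $H\Delta^2$. Together, these give $\mathbb E[\beta_j\beta_{j'}\mid\mathcal G_i]\le C\Delta^2\eta_2$. Since $|\mathcal V_i|\le C/\Delta$,
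$$\mathbb E[B_i^2\mid\mathcal G_i]\le C\eta_2.$$

By (5), the event that $|Z_j|>u/8$ for some $j\in\mathcal V_i\cup\{i\}$ contributes at most $C\Delta^7$ to (9). Outside this event, $|v_j|\le u/4$ and $|Y_j+v_j|>u/2$ together force $N_j\ge1$. At most $N_i$ vertices share a large jump with $i$. Thus, in the two cases of (9),
$$R_i(Y+v)\le\mathbf 1_{N_i\ge1}(N_i+B_i),\qquad R_i^e(Y+xd_e)\le N_i+B_i .$$
Since $\mathbb EN_i^2\le C\Delta\kappa$, the claim follows.

By (7),
$$|D_{e,x}(nU_n)|\le C(1\wedge|x|/h)\sum_{i\text{ endpoint of }e}\{R_i(Y)+R_i(Y+xd_e)+\Delta^9\}.$$
Likewise, $h|\partial_e(nU_n)|\le C\sum_i\{R_i(Y)+\Delta^9\}$. We now apply (P) and (9). The Gaussian part and the jumps with $|x|\le u/4$ contribute at most $Cn\eta_1\Delta\kappa$. Since $R_i\le1+R_i^e$, the other jumps contribute at most $Cn\Delta\bar\nu(u/4)\le Cn\Delta\kappa$. ∎

**Lemma 4.** *There is a deterministic function $f$ such that*
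$$\mathbb E\Big|\hat\Theta-\Theta(\varphi)-\frac1n\sum_k\{f(Y_k)-\mathbb Ef(Y_k)\}\Big|\le\frac Cn,\qquad |f(y)-W(y)|\le C\big(\eta_1\mathbf 1_{|y|>u/4}+\Delta\kappa\big).$$
*In particular, $\mathbb E|\hat\Theta-\Theta(\varphi)|\le C(\sqrt{\Delta\kappa/n}+1/n)$.*

*Proof.* Put $(z_1,z_2,z_3,z_4)=(z+\zeta,z,\zeta,2z+\zeta)$. Let $\Phi_p(z,\zeta)$ be the $p$th partial derivative of $x_1x_2\log(x_3/x_4)$ at $(\varphi(z_1),\dots,\varphi(z_4))$. Define
$$f(y)=\sum_{p=1}^4\iint\Phi_p(z,\zeta)\cos(z_py)\,\omega(d\zeta)m_h(dz).$$

Fix $(z,\zeta)$ in the domain of integration, so that $\varphi(z_p)\ge c$. By (R), the four empirical means $n^{-1}\sum_k\cos(z_pY_k)$ have variance at most $2/n$. They all exceed $c/2$ outside an event of probability $Ce^{-c'n}$. On that exceptional event, the first-order Taylor remainder is at most $C\log n$. Off it, the remainder is bounded by $C$ times the sum of the four squared errors. Integrating against $|\omega|\otimes m_h$ proves the first bound.

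For the second, fix an integer $q\ge2$ with $(h/u)^q\le\Delta$. For complex measures define
$$\|\mu\|=\int\big\{1+(\Delta\kappa)^{-1}(1\wedge|x|/u)^q\big\}|\mu|(dx).$$
Then $\|\mu*\mu'\|\le2^q\|\mu\|\|\mu'\|$ and $|\mu|(|x|>u/4)\le C\Delta\kappa\|\mu\|$. Write
$$\log\varphi(z)=s\int_{|x|>h}(e^{\mathrm izx}-1)\tilde\nu(dx)+\Psi(hz).$$
Each derivative of $\Psi$ is $O(\eta_1)$ on $[-6,6]$. So $\chi(\cdot/3)\Psi$ is the Fourier transform of a function $\phi$ with $\int(1+|x|^q)|\phi|\le C\eta_1$. On $[-3/h,3/h]$, the function $\log\varphi$ is therefore the Fourier transform of
$$\mu_0=s\tilde\nu|_{\{|x|>h\}}-s\tilde\nu(|x|>h)\delta_0+h^{-1}\phi(x/h)dx .$$
This measure has total variation $O(\eta_1)$. By part 3 of Assumption 2, $\|\mu_0\|\le C$.

The convolution exponentials of $\pm\mu_0$ represent $\varphi^{\pm1}$. A shift of the frequency multiplies a measure by a function of modulus one. Consequently, for fixed $z$, each of $\Phi_1$, $\Phi_2$, $\Phi_3-1$ and $\Phi_4+1$ equals $\int e^{\mathrm i\zeta x}\mu(dx)$ on $|\zeta|\le1/h$. Here $\mu$ has total variation $O(\eta_1)$ and $\|\mu\|\le C$, uniformly in $z$.

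The integral of such a term against $\cos(z_py)\omega(d\zeta)$ is bounded by
$$\int\{W(x+y)+W(x-y)+W(x)\}|\mu|(dx)\le C\big(\eta_1\mathbf 1_{|y|>u/4}+\Delta\kappa\big).$$
The constants $1$ and $-1$ in $\Phi_3$ and $\Phi_4$ contribute $W(y)\{1-g_h(2y)\}=W(y)+O(\Delta^{10})$. This proves the second bound. It implies $\mathbb Ef(Y_k)^2\le C\Delta\kappa$, and (R) gives the last assertion. ∎

*Proof of Proposition 1.* Let $G_n=1-s_{l_n}/s\in[0,1]$ and $\Theta=\Theta(\varphi)$. Then $|G_n-G(t)|\le C\Delta$. Distinguishing whether or not $\hat\Theta\ge\Theta/2$, we get
$$|1-\hat a(t)-G_n|\le\frac2\Theta\big\{|2U_n(t)-G_n\Theta|+|\hat\Theta-\Theta|\big\}.\tag{10}$$
By Lemma 1, $\Theta\ge c\Delta\kappa$ and $G_n\Theta=2\theta(s-s_{l_n})$. Lemmas 2–4 bound the mean of (10) by $C\{\Delta+(T\kappa)^{-1/2}+(T\kappa)^{-1}\}$. Since $T\kappa\ge2t$, the result follows. ∎

This gives the upper bound in Theorem 2 when $\nu\ne0$. If $\nu=0$, take $\Theta=\mathbb E\hat\Theta=2sb^2$, so that $2\mathbb EU_n=G_n\Theta$. The Gaussian vector $Y$ has a covariance matrix of norm at most $4sb^2$. The statistic $U_n$ is a quadratic form whose matrix has squared Frobenius norm $O(1/(n\Delta))$. Hence $\mathrm{Var}\,U_n\le C\Delta/n$, and (R) gives $\mathrm{Var}\,\hat\Theta\le C\Delta^2/n$. Inequality (10) applies again.

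### A.3 Proof of the lower bound in Theorem 2

Write $\kappa=\kappa_n$.

**Step 1: Reduction.** Fix $a_0\in\mathcal A_H$ and a radius $\delta\in(0,1)$. Let $a^\flat\in\mathcal A_{H/2}$ have slope $-\min\{H/2,1/(4t)\}$ on $[0,2t]$ and be constant on $[2t,T]$. Put
$$a_*=(1-\delta/2)a_0+(\delta/2)a^\flat.$$
For some $c_0>0$ independent of $n$, we have $a_*(T)\ge c_0$ and $-H+c_0\le a_*'\le-c_0$ almost everywhere on $[0,2t]$. Perturbations of $a_*$ supported in $[t/2,3t/2]$ with a small Lipschitz constant therefore stay in $\mathcal A_H$ and within $\delta$ of $a_0$.

First add to $a_*$ the function
$$c\Delta^2\frac{d}{dv}\Big[\sin(p\pi v/\Delta)\,\chi\big((v-t)/\Delta\big)\Big],$$
where $c$ is small and $p\in\{1,2\}$ satisfies $|\cos(p\pi t/\Delta)|\ge1/2$. This changes no $s_l$, so it leaves the law of the sample unchanged. It changes $a(t)$ by at least $c\Delta$, which gives a lower bound of order $\Delta$. It remains to prove the bound $c(T\kappa)^{-1/2}$, and for this we may assume $n\le\Delta^{-3}$.

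Next we remove $X_0$. The drift $\gamma$ adds $\gamma\,\mathrm{Leb}(A_0)$ to $X_0$ and does not affect $Y$. Give $\gamma$ the prior under which this shift is uniform on $[-R,R]$. The law of $(X_0,Y)$ is then close in total variation to the product of that uniform law and the law of $Y$. The distance is at most $\mathbb E(1\wedge|X_0|/R)$, computed with $\gamma=0$, which tends to zero as $R\to\infty$. So it suffices to compare laws of $Y$.

Let $a_\vartheta(v)=a_*(v)+\vartheta\,(t/2-|v-t|)_+$ for small $\vartheta\ge0$. The area $s$ does not depend on $\vartheta$. The derivatives $\dot w_l$ of $w_l$ in $\vartheta$ satisfy $|\dot w_l|\le\Delta^2$. They vanish except for $O(1/\Delta)$ lags, and at those lags $w_l\ge c\Delta^2$. In particular,
$$\sum_{i<j}\dot w_{j-i}^2\le Cn\Delta^3.\tag{11}$$

**Step 2: Independent noise at each vertex.** Put $s'=c_0\Delta/2$. The edges $(0,k)$ and $(k,n+1)$ have area at least $2s'$, and $k$ is their only endpoint. Hence $Y_k$ contains two summands with exponent $s'\{\psi(z)+\psi(-z)\}$, independent of each other and of everything else.

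Let $M_k$ be the jump measure of the first summand. It is Poisson with intensity $s'\tilde\nu$. From the second we extract an independent term $\sigma_k\varepsilon_k$, as follows.

- **If $b>0$:** $\varepsilon_k$ is standard normal and $\sigma_k=\sigma=b\sqrt{2s'}$.
- **If $b=0$ and $\alpha>0$:** $\varepsilon_k$ is standard Laplace and $\sigma_k=\sigma=c\Delta^{1/\alpha}$. The Lévy density of $\sigma\varepsilon_k$ is $e^{-|x|/\sigma}/|x|$. For small $c$, it is at most $s'c_1|x|^{-1-\alpha}$.
- **If $b=0$ and $\alpha=0$:** $\varepsilon_k$ is standard normal and $\sigma_k=\Delta\sqrt{2\Gamma_k}$, where $\Gamma_k$ is an independent Gamma variable with shape $c_1s'$ and unit scale. The Lévy density of $\sigma_k\varepsilon_k$ is $c_1s'e^{-|x|/\Delta}/|x|$. Since $\mathbb P(\Gamma_k\le x)\le2x^{c_1s'}$, we have $\mathbb E\log^+(1/\sigma_k)\le C/\Delta$.

Under (F) with $b=0$, no such term is needed.

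In the last two cases, $s'\tilde\nu$ is only known to dominate the stated density on $[-x_0,x_0]$. We add to each $Y_k$ an independent compound Poisson variable that supplies the remaining tail, with a law not depending on $\vartheta$. That tail has mass smaller than any power of $\Delta$, and $n\le\Delta^{-3}$. So the law of $Y$ changes by $o(1)$ in total variation. We work with the modified vector from now on.

Let $\rho_v$ be the density of $\varepsilon_k+v$ relative to that of $\varepsilon_k$, and put $r_v=\rho_v-1$. For both laws of $\varepsilon_k$,
$$\mathbb Er_v(\varepsilon_k)=0,\qquad\|r_v(\varepsilon_k)\|_2\le2|v|\quad\text{for }|v|\le1.\tag{12}$$

**Step 3: Integration by parts.** Let $F\in C_c^\infty(\mathbb R^n)$. By (2) and Fourier inversion,
$$\frac d{d\vartheta}\mathbb E_\vartheta F(Y)=\sum_{i<j}\dot w_{j-i}\,\mathbb E_\vartheta\mathcal L_{ij}F(Y),\tag{13}$$
where $\mathcal L_{ij}$ is $\mathcal L$ acting on coordinates $i$ and $j$. We shall write (13) as $\mathbb E_\vartheta[F(Y)S]$ with $\mathbb ES^2\le CT\kappa$.

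Under (I$_\alpha$), put $\sigma_{ij}=\sigma_i\wedge\sigma_j\wedge x_0$. Let $u_{ij}=\sigma_{ij}$ if $\alpha=0$, and $u_{ij}=u:=\sigma^{1/(1+\alpha)}$ if $\alpha>0$. Under (F), put $\sigma_{ij}=u_{ij}=0$. In every case, $\mathbb E\bar\nu(u_{ij})\le C\kappa$. We condition on the $\sigma_k$ and split $\mathcal L_{ij}$ into three parts.

*The Gaussian term and the range $|x|\le\sigma_{ij}$.* If $b>0$, then $b^2\mathbb E\partial_i\partial_jF=\mathbb E[F\varepsilon_i\varepsilon_j]/(2s')$. Also,
$$\mathbb E\square_xF=\mathbb E\big[F\,r_{x/\sigma_i}(\varepsilon_i)\,r_{-x/\sigma_j}(\varepsilon_j)\big].$$
By (12), after integration in $x$ the weight multiplying $F$ has $L^2$ norm at most
$$C/\Delta+C\sigma_{ij}^{-2}\int_{|x|\le\sigma_{ij}}x^2\nu(dx)\le C/\Delta .$$
The weight is centred in each of $\varepsilon_i$ and $\varepsilon_j$, so different pairs give orthogonal weights. By (11), this part of $S$ has second moment at most $CT$.

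*The range $|x|>u_{ij}$.* Write
$$\square_xF=[F(Y+xd_{ij})-F(Y)]-[F(Y+x\mathbf e_i)-F(Y)]-[F(Y-x\mathbf e_j)-F(Y)].$$
By (M), the $\nu$-integral of the mean of the first bracket equals $\mathbb E[F\tilde N_{ij}]/w_{j-i}$. Here $\tilde N_{ij}$ is the compensated number of jumps with $|x|>u_{ij}$ on the edge $(i,j)$. These counts are orthogonal, so their total contribution has second moment
$$\sum_{i<j:\ \dot w_{j-i}\neq0}\frac{\dot w_{j-i}^2}{w_{j-i}}\,\mathbb E\bar\nu(u_{ij})\le CT\kappa .$$
By (M) again, the second bracket has the weight
$$\frac1{s'}\int_{|x|>u_{ij}}\frac{d\nu}{d\tilde\nu}\,d(M_i-s'\tilde\nu),$$
whose $L^2$ norm is at most $C\sqrt{\kappa/\Delta}$. Multiplying by $\dot w_{j-i}$ and summing over $j$ gives norm at most $C\sqrt{\Delta\kappa}$. These sums are orthogonal for different $i$, so their total has second moment at most $CT\kappa$. The third bracket is treated in the same way, with $\nu$ reflected.

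*The range $\sigma<|x|\le u$, present only if $\alpha>0$.* Let $I_x$ be the interval of length $\sigma$ that starts at $x$ and points away from the origin. Put $\mu_x=s'\tilde\nu(I_x)$, which is of exact order $\Delta\sigma|x|^{-1-\alpha}$. Define
$$\Xi^i_x=\frac1{\mu_x}\int_{I_x}\rho_{(x-x')/\sigma}(\varepsilon_i)\,M_i(dx')-1 .$$
In $\mathbb E[F(\Xi^i_x+1)]$, formula (M) adds a jump $x'\in I_x$ to $Y_i$, and the density $\rho$ shifts $Y_i$ by a further $x-x'$. Therefore
$$\mathbb E[F\,\Xi_x^i]=\mathbb E[F(Y+x\mathbf e_i)-F(Y)].$$
Applying this in both coordinates gives $\mathbb E\square_xF=\mathbb E[F\,\Xi^i_x\Xi^j_{-x}]$.

The variable $\Xi_x^i$ is centred. Given $\varepsilon_i$, its conditional mean is an average of terms $r_v(\varepsilon_i)$ with $|v|\le1$. The conditional covariance of $\Xi_x^i$ and $\Xi_y^i$ vanishes unless $I_x$ and $I_y$ overlap. By (12),
$$|\mathbb E\,\Xi^i_x\Xi^i_y|\le C\big(1+\mu_x^{-1}\mathbf 1_{|x-y|\le\sigma}\big).$$
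With all integrals restricted to the present range, it follows that
$$\Big\|\int\Xi^i_x\Xi^j_{-x}\,\nu(dx)\Big\|_2^2\le C\bar\nu(\sigma)^2+C\int\frac{\sigma|x|^{-2-2\alpha}}{\mu_x^2}\,dx\le\frac{C}{\Delta^2}\Big(1+\frac u\sigma\Big)\le\frac{C\kappa}{\Delta^2}.$$
Different pairs again give orthogonal weights. By (11), this part of $S$ has second moment at most $CT\kappa$.

**Step 4: Conclusion.** We have shown that (13) is at most $C\sqrt{T\kappa}\,\|F\|_\infty$ in absolute value. So the laws of $Y$ under $a_*$ and $a_\vartheta$ are within $C\vartheta\sqrt{T\kappa}+o(1)$ in total variation.

Take $\vartheta=c(T\kappa)^{-1/2}$ with $c$ small, and take $R$ large in Step 1. The two mixed laws of the sample are then within $1/2$ of each other, while $a_\vartheta(t)-a_*(t)=\vartheta t/2$. Le Cam's two-point inequality bounds the risk below by $\vartheta t/8$. ∎

### A.4 Proof of Theorem 1

*Part 2.* The claim is trivial for a deterministic seed. Otherwise, supplying further observations if necessary, assume $T\ge2t$. In Section A.3 we now have $\kappa=1$, so $a_*$, $\vartheta$ and $R$ can be chosen independently of $n$. The two mixed laws stay within total variation distance $1/2$ for all large $n$. By dominated convergence, an estimator that is consistent for every $\gamma$ would separate them, which is impossible.

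*Part 1.* Fix $v\in(0,T)$ and put $I(v)=\int_0^va$.

**Step 1: From increments to jumps.** Define $S_j^\circ$ and $Q_j^\circ$ like $S_j(v)$ and $Q_j$, but summing over the individual jumps at each vertex in place of $Y_k$. Let $\beta=n^{-1/8}$, and let $\varrho$ be uniform on $[1,2]$. We use the bound $\bar\nu(r)\le Cr^{-2}$ for $r\le1$. The following three events have vanishing probability.

- Some vertex has two jumps exceeding $\beta$ in modulus. The probability is at most $Cn(\Delta\beta^{-2})^2=O(n^{-1/2})$.
- At some vertex, the increment minus such jumps exceeds $4\beta$ in modulus. By (B), the probability is $O(n^{-2})$.
- Some jump at a vertex has modulus within $4\beta$ of some $\tau_j$. There are $O(\log^2n)$ jumps above $1/(2\log n)$ on average, so the probability is $O(\beta\log^3n)$.

Outside these events, $S_j(v)=S_j^\circ$ and $Q_j=Q_j^\circ$ for all $j\le J_n$.

**Step 2: Averaging over jump sizes.** Fix $\varrho$ and let $\lambda_j=\bar\nu(\tau_j)\uparrow\infty$. The sequence $(S_j^\circ,Q_j^\circ)$ has independent increments in $j$.

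Jumps with both endpoints at most $v/\Delta$ cancel in $S_j^\circ$. So $S_j^\circ$ is symmetric, with second and fourth cumulants equal to $2\lambda_jI_n$, where $I_n=I(\lfloor v/\Delta\rfloor\Delta)\to I(v)$. The increment $D_{j+1}=Q^\circ_{j+1}-Q^\circ_j$ has mean $2ns(\lambda_{j+1}-\lambda_j)$ and variance at most twice its mean. Also, $ns\to T$.

Choose $j_0$ with $\lambda_{j_0}\ge1$. For $j\ge j_0$, put $V_j=(S_j^\circ)^2/\lambda_j$ and $\pi_j=1-\lambda_j/\lambda_{j+1}$. The sum $\Pi_n=\sum_{j_0\le j<J_n}\pi_j$ diverges, because $\prod_j(1-\pi_j)=0$.

We have $\mathbb EV_j=2I_n$ and $0\le\mathrm{Cov}(V_j,V_k)\le C\lambda_j/\lambda_k$ for $j\le k$. Since
$$\sum_{k\ge j}\pi_k\frac{\lambda_j}{\lambda_k}=\lambda_j\sum_{k\ge j}\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big)\le1,$$
the variance of $\sum_j\pi_jV_j$ is $O(\Pi_n)$. The martingale $\sum_jV_j(D_{j+1}-\mathbb ED_{j+1})/\lambda_{j+1}$ also has variance $O(\Pi_n)$, as does the same sum without $V_j$. Hence, in probability,
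$$\frac1{\Pi_n}\sum_{j_0\le j<J_n}\frac{V_jD_{j+1}}{\lambda_{j+1}}\to4TI(v),\qquad\frac1{\Pi_n}\sum_{j_0\le j<J_n}\frac{D_{j+1}}{\lambda_{j+1}}\to2T.\tag{14}$$

The Hájek–Rényi inequality gives
$$\mathbb P\Big(\max_{j_0\le j\le J_n}\frac{|Q_j^\circ-1-2ns\lambda_j|}{\lambda_j}>x\Big)\le\frac{C}{x^2\lambda_{j_0}}.$$
The summands in the numerator and denominator of (4) correspond to $(S_j^\circ)^2D_{j+1}/(Q_j^\circ Q_{j+1}^\circ)$ and $D_{j+1}/Q_{j+1}^\circ$. They are non-negative, and those with $j<j_0$ sum to $O_{\mathbb P}(1)$. Letting $n\to\infty$ and then $j_0\to\infty$, we may therefore replace $Q_j^\circ$ by $2T\lambda_j$. By (14), the integrand of (4), computed from $S_j^\circ$ and $Q_j^\circ$, converges in probability to $I(v)$.

**Step 3: Differentiation.** By Step 1 and bounded convergence, $\check I\to I$ in $L^2(0,T)$ in probability. The function $I$ is concave, and projection onto a closed convex set is a contraction. So the projection of $\check I$ has the same limit. For concave functions, $L^2$ convergence implies convergence of the right derivatives at interior points where the limit is differentiable. Thus $\check a(t)\to I'(t)=a(t)$ in probability. ∎

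### A.5 Proof of Theorem 3

Let $(h_*,u_*)$ be the values in Table 1. Truncating the jumps at $v$ and using Chebyshev's inequality gives
$$\mathbb P(|Y_1|>v)\le C\Delta\Big\{b^2/v^2+\int(1\wedge x^2/v^2)\nu(dx)\Big\}.\tag{15}$$
If $b=\alpha=0$, then (15) shows that $\mathbb P(|Y_1|>e^{-1/\sqrt\Delta}/2)\to0$. The rule then selects $(h_*,u_*)$ with probability tending to one.

In the other cases, (15) shows that $Y_1/h_*$ is tight. As in Step 2 of Section A.3, up to a vanishing error in total variation, $Y_1/h_*$ has an independent normal or Laplace summand with scale bounded below. So, for large $C$, both $\mathbb P(|Y_1|>Ch_*)$ and $\mathbb P(|Y_1|\le h_*/C)$ are at most $1/4$. By (R), $\hat h/h_*$ lies in a fixed compact subset of $(0,\infty)$ with probability tending to one. This leaves boundedly many deterministic values of $h$. Fix one of them.

For $h\ell^2\le v\le x_0/2$, the probability $\mathbb P(|Y_1|>v)$ is of exact order $\Delta\bar\nu(v)$. The upper bound follows by applying (15) to the jump part, since the Gaussian tail is negligible. For the lower bound, consider the event that exactly one jump exceeds $v$ in modulus, and use the symmetry of the remainder.

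If $\alpha=0$, the count at $v=h\ell^2$ has mean $O(T\ell)$. By Markov's inequality, $j=0$ with probability tending to one.

If $\alpha>0$, the count at $v=xu_*$, for fixed $x$, has mean of order $T\kappa_nx^{-\alpha}$. By (R), its variance is at most twice its mean. The threshold $Tv/h$ is of order $T\kappa_nx$. Apply Chebyshev's inequality at one large and one small value of $x$. Since the count decreases in $v$ and the threshold increases, $j>0$ and $u$ is of exact order $u_*$, with probability tending to one.

In all cases, with probability tending to one, $(h,u)$ belongs to a deterministic set of bounded size. Each member of this set satisfies Assumption 2 with $\kappa=\kappa_n$. Proposition 1, Markov's inequality and a union bound finish the proof. ∎

### A.6 Proof of Theorem 4

We use the notation of Section A.2. Since $\eta_1\to0$, we have $\Delta\kappa\to0$. Moreover, $Y_k/h$ and $Z_k/h$ tend to zero in probability, by (15) and its analogue for $Z_k$. We also use $g(0)=1$ and $|W'|\le C/u$.

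Put $\nu_p=\int_{|x|>u/4}W^pd\nu$ for $p=1,2$. Both quantities are of exact order $\kappa$. By (8), $\theta/\nu_1\to1$. Define the sums over jumps
$$U^\circ=\sum_{(e,x):\,|x|>u/4}c_eW(x),\qquad V_k^{(p)}=\sum_{x\text{ at }k:\,|x|>u/4}W(x)^p .$$

**Step 1: The numerator.** Apply (P) to $nU_n-U^\circ$. As in Lemma 3, the Gaussian part and the jumps with $|x|\le u/4$ contribute $O(\eta_1T\kappa)$. For $|x|>u/4$ and $e=(i,j)$,
$$|D_{e,x}(nU_n-U^\circ)|\le c_e|K(Y_i+x,Y_j-x)-W(x)|+C\sum_{k\text{ endpoint of }e}\{R_k(Y)+R_k^e(Y+xd_e)+\Delta^9\},$$
where the first term is absent if $c_e=0$. That term is bounded and tends to zero in probability, uniformly in $e$ and $x$. By (9), the remaining terms tend to zero in $L^2$. Hence
$$\mathrm{Var}(nU_n-U^\circ)=o(T\kappa).$$

**Step 2: The normaliser.** The first and second absolute moments of $W(Y_k)^p-V^{(p)}_k$ are $o(\Delta\kappa)$. Indeed, $\{N_k=0\}$ contributes $O(\Delta^{10})$ by (5), and $\{N_k\ge2\}$ contributes $O(\Delta^2\kappa^2)$. The event $\{N_k=1\}$ contributes $o(\Delta\kappa)$, because $Z_k/u\to0$ in probability.

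Lemma 4 also gives $\mathbb E\{f(Y_k)-W(Y_k)\}^2=o(\Delta\kappa)$. By (R),
$$\mathrm{Var}\sum_k\{f(Y_k)-V_k^{(1)}\}=o(T\kappa),\qquad\sum_kW(Y_k)^p=2T\nu_p\{1+o_{\mathbb P}(1)\}.$$
In particular, $n_{\rm eff}=(T\nu_1^2/\nu_2)\{1+o_{\mathbb P}(1)\}$.

**Step 3: The limit.** Let $|e|$ be the number of endpoints of $e$. Let $\mathcal M$ be the compensated sum of $W(x)\{c_e-G(t)|e|/2\}$ over all jumps $(e,x)$ with $|x|>u/4$.

We have $\hat\Theta/(2\Delta\nu_1)\to1$ in probability and $\Delta=o((T\kappa)^{-1/2})$. The truncation in (3) is asymptotically inactive because $0<a(t)<1$. Lemmas 2 and 4 and Steps 1 and 2 therefore yield
$$a(t)-\hat a(t)=\frac{\mathcal M}{T\nu_1}+o_{\mathbb P}\big((T\kappa)^{-1/2}\big).$$

For fixed $T$, the areas in Section 2.2 give
$$\frac1T\sum_ew_ec_e^2\to\int_0^t\frac{T\,dG(v)}{T-v},\qquad\frac1T\sum_ew_ec_e|e|\to2G(t),\qquad\frac1T\sum_ew_e|e|^2\to2+\frac2T\int_0^TG .$$
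If $T\to\infty$, the three limits are $G(t)$, $2G(t)$ and $4$. In both cases, $\mathrm{Var}\,\mathcal M=T\nu_2\{\Sigma+o(1)\}$. For fixed $T$, the edges with one endpoint alone contribute $G(t)^2(2T)^{-1}\int_0^Ta>0$ to $\Sigma$.

Thus $\mathcal M$ is a compensated Poisson integral with bounded integrand and diverging variance. After standardisation, its cumulants of order three and higher tend to zero, so it is asymptotically normal. The expression for $n_{\rm eff}$ in Step 2 completes the proof. ∎

## References

- Aït-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* 37.
- Barndorff-Nielsen, O. E. (2011). Stationary infinitely divisible processes. *Braz. J. Probab. Stat.* 25.
- Barndorff-Nielsen, O. E., Lunde, A., Shephard, N. and Veraart, A. E. D. (2014). Integer-valued trawl processes: a class of stationary infinitely divisible processes. *Scand. J. Stat.* 41.
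- Bennedsen, M., Lunde, A., Shephard, N. and Veraart, A. E. D. (2023). Inference and forecasting for continuous-time integer-valued trawl processes. *J. Econometrics* 236.
- Blanghaps, N., Nov, Y. and Weiss, G. (2013). Sojourn time estimation in an M/G/∞ queue with partial information. *J. Appl. Probab.* 50.
- Brosamler, G. A. (1988). An almost everywhere central limit theorem. *Math. Proc. Cambridge Philos. Soc.* 104.
- Brown, M. (1970). An M/G/∞ estimation problem. *Ann. Math. Statist.* 41.
- DeGroot, M. H., Feder, P. I. and Goel, P. K. (1971). Matchmaking. *Ann. Math. Statist.* 42.
- Finner, H. (1992). A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20.
- Goldenshluger, A. (2016). Nonparametric estimation of the service time distribution in the M/G/∞ queue. *Adv. Appl. Probab.* 48. Extended version: arXiv:1508.00076.
- Goldenshluger, A. (2018). The M/G/∞ estimation problem revisited. *Bernoulli* 24.
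- Jiao, S., Wu, Y. and Xu, J. (2025). The broken sample problem revisited: proof of a conjecture by Bai–Hsing and high-dimensional extensions. arXiv:2503.14619.
- Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge University Press.
- Leonte, D., Huser, R. and Veraart, A. E. D. (2025). Simulation-based inference via telescoping ratio estimation for trawl processes. arXiv:2510.04042.
- Neumann, M. H. and Reiß, M. (2009). Nonparametric estimation for Lévy processes from low-frequency observations. *Bernoulli* 15.
- Sauri, O. (2025). Estimating non-linear functionals of trawl processes. arXiv:2508.19949.
- Sauri, O. and Veraart, A. E. D. (2022). Nonparametric estimation of trawl processes: Theory and applications. arXiv:2209.05894.
- Shephard, N. and Yang, J. J. (2017). Continuous time analysis of fleeting discrete price moves. *J. Amer. Statist. Assoc.* 112.
- Wolpert, R. L. and Taqqu, M. S. (2005). Fractional Ornstein–Uhlenbeck Lévy processes and the Telecom process: upstairs and downstairs. *Signal Processing* 85.
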